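\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\G}{\mathbf{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\title{A short proof of neighborhood balance in networked teams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A principal divides equity among agents whose efforts are complementary along the links of a weighted network. Dasaratha, Golub, and Shah showed that under any optimal division, all agents who hold equity have equally large weighted stakes in their neighborhoods, and efforts are proportional to shares. We give a short, self-contained proof. One application of the Cauchy--Schwarz inequality shows that the team cannot outperform a suitably chosen single agent holding all of its equity, and the balance conditions follow from the case of equality. The proof neither inverts a matrix nor differentiates the equilibrium. It also identifies the optimal divisions: up to scale, they are the maximizers of the network's quadratic form on the simplex.
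\end{abstract}

\maketitle

\section{Introduction}

Firms often reward a team with stakes in what it produces. When some pairs of workers complement each other more than others do, how should the stakes be divided? And why should the answer be simple, given that a change in one worker's pay affects the effort of all the rest?

\citet*{DGS23}, henceforth DGS, answer the first question in a network game in the style of \citet*{BCZ06}. Their main result, Theorem 1 of that paper, is that an optimal allocation satisfies \emph{neighborhood balance}: the link-weighted equity of an agent's neighbors is the same for every agent who is paid. Equilibrium efforts are proportional to shares, and so are balanced in the same sense.

This paper gives a short proof of that theorem, and with it an answer to the second question. We bound the performance of all allocations at once, show that the bound is attained, and see which allocations attain it.

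\subsection*{Intensive margin}
Let $\lambda$ be the largest value of $\bx^T\G\bx$ over probability vectors $\bx$, where $\G$ is the matrix of complementarities. Imagine replacing the team by one agent who holds all of its equity and has a link of weight $\lambda$ to himself. The team can match this agent's performance if equity is divided in the proportions of a maximizing $\bx$. By the Cauchy--Schwarz inequality, a team that performs at least as well as he does exerts no more total effort. This is possible only if its effort is distributed according to a maximizer. Every maximizer is balanced, and the theorem follows.

\subsection*{Extensive margin}
Since the comparison is global, it also determines who is paid. The best ways to divide a given amount of equity are exactly the maximizers of $\bx^T\G\bx$. The second theorem of DGS, on the optimality of maximum cliques in unweighted networks, then reduces to the classical theorem of \citet{MS65}.

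\subsection*{Literature}
The earlier proofs we know of use the principal's first-order conditions. DGS pass to a dual problem of minimizing equity, differentiate the equilibrium in each share, and write the marginal return to an agent's equity as a product of two centralities defined by an inverse matrix. Lagrange conditions equate these products across agents. An extremal argument, which they credit to Michael Ostrovsky, then shows that the centralities themselves are equal, and a Neumann series recovers the actions. In later work, \citet*{DGS24} treat this setting as an application of a first-order condition for general technologies, again obtained by differentiating the equilibrium in the contract. Our proof uses none of these steps. The single chain of inequalities \eqref{eq:key} takes their place.

The tools we use are standard. The quadratic program on the simplex, and the device of shifting mass between two of its coordinates, come from \citet{MS65}. \citet{Wilf86} combined that program with the Cauchy--Schwarz inequality to bound the largest eigenvalue of a graph, and \eqref{eq:key} is in the same spirit. In contract theory, the closest argument is that of \citet{Zuo26}. He observes that a team paid in shares plays a weighted potential game \citep{MS96}, and optimizes the potential over shares using what is, after a change of variables, the first inequality in \eqref{eq:key}. His technology is concave and homogeneous, so that the equilibrium potential is proportional to output. That proportionality is not available here, and we use the potential only to show that an equilibrium exists. For uniqueness we use a ratio argument familiar from the study of concave monotone maps \citep[e.g.,][]{Kennan01}. What we add is the comparison with a single agent and the derivation of balance from it.

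\section{Model}

The environment is that of DGS. Each agent $i\in N=\{1,\dots,n\}$ chooses an action $a_i\ge 0$. Complementarities are described by a symmetric, nonnegative, nonzero $n\times n$ matrix $\G$ and a parameter $\beta>0$. Self-links are allowed, and $\G$ may be singular. Writing $|\mathbf{v}|=\sum_i v_i$ for the total of a nonnegative vector, \emph{team performance} is
\[
Y(\ba)=|\ba|+\frac{\beta}{2}\,\ba^T\G\ba .
\]
The project yields one unit of output with probability $P(Y(\ba))$ and nothing otherwise. The function $P:\mathbb{R}_{\ge0}\to[0,1)$ is strictly increasing, concave, and differentiable, so $P'$ is positive and nonincreasing. (DGS also assume a second derivative, which we do not need.)

The principal chooses an \emph{allocation} $\bs\in\mathbb{R}^n_{\ge0}$ of shares in the output. Agent $i$ is \emph{active} if $\sigma_i>0$. The agents then act simultaneously, with payoffs
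\[
U_i(\ba)=\sigma_iP(Y(\ba))-\frac{a_i^2}{2}.
\]
By an equilibrium we mean a Nash equilibrium in pure strategies.\footnote{Without self-links, $U_i$ is strictly concave in $a_i$, so no agent would randomize.}

\subsection{Objectives}
Proposition~\ref{p:eq} shows that each allocation has a unique equilibrium $\ba(\bs)$. The principal maximizes either her residual profit or the probability of success:
\begin{gather}
\max_{\bs}\ (1-|\bs|)\,P\bigl(Y(\ba(\bs))\bigr), \tag{RP}\\
\max_{\bs}\ P\bigl(Y(\ba(\bs))\bigr)\quad\text{subject to }|\bs|\le 1. \tag{SP}
\end{gather}
DGS note in their Remark 1 that their theorem also holds for a principal who must distribute a fixed budget $s>0$ of shares. We include this problem as well:
\begin{equation}
\max_{\bs}\ Y(\ba(\bs))\quad\text{subject to }|\bs|=s. \tag{B$_s$}
\end{equation}

\section{The intensive margin: Balance among active agents}

We first record the equilibrium conditions for an arbitrary allocation. We then state the balance theorem and explain the idea behind its proof. Appendix~\ref{a:proofs} contains complete proofs of all results.

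\subsection{Equilibrium under a given allocation}
The agents' first-order conditions are
\begin{equation}\label{eq:foc}
a_i=\sigma_i\,P'(Y(\ba))\,\bigl(1+\beta(\G\ba)_i\bigr)\qquad\text{for all } i\in N.
\end{equation}

\begin{proposition}\label{p:eq}
For every allocation $\bs$, the system \eqref{eq:foc} has exactly one nonnegative solution, and this solution is the unique equilibrium.
\end{proposition}

This is Proposition 1 of DGS, which we reprove to keep the paper self-contained. By \eqref{eq:foc}, the agents with positive actions are exactly the active ones.

\subsection{The balance theorem}

\begin{theorem}[Dasaratha, Golub, and Shah]\label{t:main}
Let $\bs^*$ solve \textup{(RP)}, \textup{(SP)}, or \textup{(B$_s$)} for some $s>0$. Write $\ba^*=\ba(\bs^*)$ and $Y^*=Y(\ba^*)$. Then there is a number $c>0$ for which the following hold.
\begin{enumerate}
\item[(a)] \textbf{Balanced neighborhood equity}: $(\G\bs^*)_i=c$ for every active agent $i$.
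\item[(b)] \textbf{Proportional actions}: $\ba^*=\mu\bs^*$, with
\[
\mu=\frac{P'(Y^*)}{1-P'(Y^*)\beta c}.
\]
\item[(c)] \textbf{Balanced neighborhood actions}: $(\G\ba^*)_i=\mu c$ for every active agent $i$.
\end{enumerate}
\end{theorem}

\subsubsection{Idea of the proof}
Define
\[
\lambda=\max\bigl\{\bx^T\G\bx:\ \bx\ge\mathbf{0},\ |\bx|=1\bigr\}
\qquad\text{and}\qquad
y(u)=u+\frac{\beta\lambda}{2}u^2\quad(u\ge0),
\]
and let $X$ be the set of vectors attaining the maximum. The set $X$ is nonempty by compactness, and $\lambda>0$ because the uniform vector gives a positive value. By scaling, every nonzero action profile satisfies
\begin{equation}\label{eq:tech}
\ba^T\G\ba\le\lambda|\ba|^2\quad\text{and}\quad Y(\ba)\le y(|\ba|),
\qquad\text{with equality if and only if } \ba/|\ba|\in X.
\end{equation}

Thus $y(u)$ is the best performance obtainable from total effort $u$. Consider a single agent who operates the technology $y$ and holds all $s$ shares, and let $t$ be the effort he chooses. The team can imitate him: for $\bx\in X$, the allocation $s\bx$ has equilibrium $t\bx$. An optimal allocation of $s$ shares therefore achieves performance at least $y(t)$, which takes total effort at least $t$.

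On the other hand, splitting the shares among several agents cannot elicit more effort than this. To see why, multiply agent $i$'s condition in \eqref{eq:foc} by $a_i/\sigma_i$ and sum over active agents. The right side then involves only $|\ba|$ and $\ba^T\G\ba$, and the left side is at least $|\ba|^2/s$ by Cauchy--Schwarz. Once performance is at least $y(t)$, the resulting inequality gives $|\ba|\le t$. So total effort is exactly $t$, and equality holds in \eqref{eq:tech}. Effort is then arranged as productively as possible, which requires all active agents to have the same marginal product $1+\beta(\G\ba)_i$. All three parts of the theorem follow from this and \eqref{eq:foc}.

\section{The extensive margin: Choosing the team}

The same argument gives a condition that is sufficient for optimality as well as necessary.

\begin{proposition}\label{p:all}
For each $s>0$, the solutions of \textup{(B$_s$)} are the allocations $s\bx$ with $\bx\in X$. The solutions of \textup{(SP)} are the elements of $X$. The solutions of \textup{(RP)} are the allocations $s\bx$ with $\bx\in X$ and $s\in S$, for some nonempty set $S\subseteq[0,1)$.
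\end{proposition}

In their Lemma 3, DGS select the active agents by maximizing $c$ over balanced allocations. Proposition~\ref{p:all} shows that one can drop the balance constraint and maximize $\bs^T\G\bs$ for the given total. Since $X$ is determined by $\G$ alone, it also recovers their finding that optimal relative shares do not vary with $\beta$.

For unweighted networks we obtain Theorem 2 of DGS. A \emph{clique} is a set of agents any two of whom are linked.

\begin{corollary}\label{c:clique}
Suppose $\G$ has entries in $\{0,1\}$ and zero diagonal, and let $K$ be a clique of maximum size. Then the uniform distribution on $K$ belongs to $X$. Hence $K$ is the set of active agents at a solution of \textup{(SP)}, and at a solution of \textup{(RP)} unless $\mathbf{0}$ is its only solution.
\end{corollary}

\section{Discussion}

\subsection{Deterministic output}
DGS also mention a variant in which $P(Y)$ is a deterministic and possibly unbounded output, with $\beta$ small. We use the boundedness of $P$ only to ensure that two functions attain their maxima: the single agent's payoff $sP(y(u))-u^2/2$, and the potential $\Phi$ in the proof of Proposition~\ref{p:eq}. Suppose instead that $\beta\lambda\lim_{v\to\infty}P'(v)<1$, and let $0<s=|\bs|\le1$. Then the first function tends to $-\infty$ as $u\to\infty$. So does the second as $|\ba|\to\infty$, because $s\Phi(\ba)\le sP(y(|\ba|))-|\ba|^2/2$ by \eqref{eq:tech} and Cauchy--Schwarz. The proofs therefore apply to this variant, with shares totaling at most one.

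\subsection{Scope of the argument}
The comparison with a single agent relies on the agents having the same quadratic cost and the same standalone productivity. These assumptions are why one statistic, total effort, appears in both the technological bound \eqref{eq:tech} and the incentive bound \eqref{eq:key}. The comparison also uses the global optimality assumed in Theorem~\ref{t:main}. For local optima, or for the general technologies of \citet*{DGS24}, it does not replace the first-order approach.

\appendix

\section{Proofs}\label{a:proofs}

\begin{proof}[Proof of Proposition~\ref{p:eq}]
The case $\bs=\mathbf{0}$ is immediate, so assume some agent is active. It suffices to prove three claims.

\emph{An equilibrium exists.} On profiles in which inactive agents choose zero, define
\[
\Phi(\ba)=P(Y(\ba))-\sum_{i\text{ active}}\frac{a_i^2}{2\sigma_i}.
\]
Since $P$ is continuous and bounded, $\Phi$ has a maximizer. This is an equilibrium, because $U_i-\sigma_i\Phi$ does not depend on $a_i$ when $i$ is active, and zero is the unique best response when $i$ is inactive.

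\emph{Every equilibrium solves \eqref{eq:foc}.} An inactive agent chooses zero. An active agent's marginal payoff is positive at $a_i=0$, so his best response is interior and his marginal payoff vanishes there.

\emph{There is at most one nonnegative solution.} Let $\ba$ and $\bb$ be nonnegative solutions, labeled so that $Y(\ba)\ge Y(\bb)$. Both are positive exactly on the active agents. Let $r=a_i/b_i$ be the largest ratio among these agents, so that $\ba\le r\bb$. If $r>1$, then
\[
a_i\le\sigma_iP'(Y(\bb))\bigl(1+r\beta(\G\bb)_i\bigr)<rb_i,
\]
a contradiction. Hence $\ba\le\bb$. As $Y$ is strictly increasing in each action and $Y(\ba)\ge Y(\bb)$, we get $\ba=\bb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $s=|\bs^*|$. If $s=0$, no agent is active, $\ba^*=\mathbf{0}$, and any small $c>0$ will do. So let $s>0$. Then $\bs^*$ solves (B$_s$). This is clear under (SP). It holds under (RP) because $s<1$, since any allocation with total $1/2$ earns a positive profit.

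\medskip
\emph{\textbf{Step 1}: The team can match the single agent.}
Take any $\bx\in X$ and any $i$ with $x_i>0$. Moving a small mass $\epsilon$ from coordinate $i$ to coordinate $j$ changes $\bx^T\G\bx$ by $2\epsilon[(\G\bx)_j-(\G\bx)_i]+O(\epsilon^2)$, so $(\G\bx)_i=\max_j(\G\bx)_j$. Averaging over such $i$ with weights $x_i$ shows that this maximum is $\lambda$. Thus
\begin{equation}\label{eq:bal}
(\G\bx)_i=\lambda\qquad\text{whenever }\bx\in X\text{ and }x_i>0.
\end{equation}

Since $P$ is bounded, $sP(y(u))-u^2/2$ has a maximizer $t$ over $u\ge0$. The derivative at zero is positive, so $t>0$ and
\begin{equation}\label{eq:single}
t=sP'(y(t))\,(1+\beta\lambda t).
\end{equation}
Multiplying \eqref{eq:single} by $x_i$, and using \eqref{eq:bal} and $Y(t\bx)=y(t)$, shows that $t\bx$ solves \eqref{eq:foc} for the allocation $s\bx$. By Proposition~\ref{p:eq}, this allocation achieves performance $y(t)$. Hence $Y^*\ge y(t)$.

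\medskip
\emph{\textbf{Step 2}: The team cannot do better.}
Let $A=|\ba^*|>0$. By Step 1 and \eqref{eq:tech},
\begin{equation}\label{eq:sandwich}
y(t)\le Y^*\le y(A).
\end{equation}
In particular, $t\le A$ and $P'(Y^*)\le P'(y(t))$. Now
\begin{equation}\label{eq:key}
\begin{aligned}
A^2&\le s\sum_{i\text{ active}}\frac{(a_i^*)^2}{\sigma_i^*} &&\text{by Cauchy--Schwarz}\\
&=sP'(Y^*)\bigl(A+\beta\,(\ba^*)^T\G\ba^*\bigr) &&\text{by \eqref{eq:foc}}\\
&\le sP'(y(t))\,A\,(1+\beta\lambda A) &&\text{by \eqref{eq:tech}}.
\end{aligned}
\end{equation}
By \eqref{eq:single}, this says $A(1+\beta\lambda t)\le t(1+\beta\lambda A)$, that is, $A\le t$. So $A=t$, and equality holds throughout \eqref{eq:sandwich}. By the equality case of \eqref{eq:tech}, $\ba^*=t\bz$ for some $\bz\in X$.

\medskip
\emph{\textbf{Step 3}: Read off the balance conditions.}
By \eqref{eq:bal}, $(\G\ba^*)_i=\lambda t$ for every active $i$. So \eqref{eq:foc} becomes
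\[
\ba^*=\mu\bs^*,\qquad\text{where }\mu=P'(Y^*)(1+\beta\lambda t).
\]
Summing coordinates gives $t=\mu s$, and hence $\bs^*=s\bz$. Set $c=\lambda s>0$. Then \eqref{eq:bal} gives (a), and $\lambda t=\mu c$ gives (c). Finally, substituting $\lambda t=\mu c$ in the definition of $\mu$ yields $\mu\,(1-P'(Y^*)\beta c)=P'(Y^*)>0$, which gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:all}]
Fix $s>0$ and let $t$ be as in Step 1 above. That step shows that every allocation $s\bx$ with $\bx\in X$ achieves $y(t)$. Steps 2 and 3 use only that $|\bs^*|=s$ and $Y^*\ge y(t)$, and they conclude that $Y^*=y(t)$ and $\bs^*/s\in X$. This proves the claim about (B$_s$) and shows that its value is $y(t)$.

By \eqref{eq:single},
\[
s=\frac{1}{P'(y(t))}\cdot\frac{t}{1+\beta\lambda t}.
\]
The right side is strictly increasing in $t$ and vanishes at $t=0$. It is continuous because a differentiable concave function has a continuous derivative. So $t=t(s)$ is continuous and strictly increasing in $s\ge0$, with $t(0)=0$. The best success probability at total $s$ is $P(y(t(s)))$, so (SP) selects $s=1$. The best profit at total $s$ is $(1-s)P(y(t(s)))$, which is continuous, positive at $s=1/2$, and nonpositive for $s\ge1$. Take $S$ to be its set of maximizers.
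\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:clique}]
We recall the argument of \citet{MS65}. Choose $\bx\in X$ with the fewest positive coordinates. Suppose two distinct agents $i$ and $j$ in its support are not linked. Since $G_{ii}=G_{jj}=G_{ij}=0$, moving all of $x_i$ to coordinate $j$ changes $\bx^T\G\bx$ by exactly $2x_i[(\G\bx)_j-(\G\bx)_i]$, which is zero by \eqref{eq:bal}. This gives an element of $X$ with smaller support, a contradiction. So the support is a clique, and
\[
\lambda=1-\sum_i x_i^2\le 1-\frac1k,
\]
where $k$ is the size of $K$. The uniform distribution on $K$ attains $1-1/k$ and therefore lies in $X$. The remaining claims follow from Proposition~\ref{p:all}.
\end{proof}

\end{document}
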